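\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[top=1.25in, bottom=1.25in, left=1.0in, right=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{MR}{Molloy--Reed Theorem}
\newtheorem*{MainTheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\eps}{\varepsilon}

\title{A sharp Ore version of the Molloy--Reed Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the following for all large $k$. If every closed neighborhood in $G$ is $k$-colorable, and $(d(u)-k+2)(d(v)-k+1)<k$ for every edge $uv$ with $k\le d(u)\le d(v)$, then $G$ is $k$-colorable. This is best possible for every pair of degrees. It contains the theorem of Molloy and Reed on coloring with about $\Delta-\sqrt{\Delta}$ colors. For large degrees it also extends that theorem and the Borodin--Kostochka bound to the Ore-degree and to Stacho's parameter $\Delta_2$. Past the Molloy--Reed threshold, we show that $\chi$ exceeds the largest chromatic number of a closed neighborhood by $O((\Delta+1-\chi)^2/\Delta)$, and that this order is right.
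\end{abstract}
\maketitle

\section{Introduction}
By Brooks' Theorem \cite{Brooks}, a graph with $\Delta\ge3$ can fail to be $\Delta$-colorable only for a local reason, namely a clique on $\Delta+1$ vertices. This has been strengthened in two directions.

The first is to use fewer colors. Borodin and Kostochka \cite{BK} conjectured that $\chi\le\max\{\omega,\Delta-1\}$ when $\Delta\ge9$. Reed \cite{Reed99} proved this for large $\Delta$, and proofs of the full conjecture were recently given by Wang \cite{Wang} and by B.~Rabern and Vlessis \cite{RV}. With still fewer colors there are local obstructions other than cliques \cite{FMR}, so we put
\[\lambda(G)=\max_{v\in V(G)}\chi(G[N[v]]).\]
Then $\omega\le\lambda\le\chi$. Molloy and Reed \cite{MR} found out, for large $\Delta$, how few colors can be used before obstructions stop being local. We quote their result without its exact additive term.

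\begin{MR}
Every graph with $\Delta$ sufficiently large satisfies
\[\chi\le\max\left\{\lambda,\ceil{\Delta-\sqrt{\Delta}}+5\right\}.\]
\end{MR}

The second direction is to let some vertices have large degree as long as their neighbors do not. Here one uses the \emph{Ore-degree} $\theta=\max_{uv\in E}(d(u)+d(v))$, or Stacho's parameter \cite{Stacho} $\Delta_2=\max_{uv\in E}\min\{d(u),d(v)\}$. Work of Kierstead and Kostochka \cite{KK} and L.~Rabern \cite{DeltaCritical} gives $\chi\le\max\{\omega,\floor{\theta/2}\}$ for $\theta\ge10$. Rabern \cite{Improvement} went on to prove $\chi\le\max\{\omega,\Delta_2,\frac56(\Delta+1)\}$ for $\Delta\ge3$, and later lowered the coefficient $\frac56$ to $\frac34$ \cite{Partitioning}.

We show that the two directions are the ends of a single curve. The obstructions remain local as long as the amounts by which two adjacent degrees exceed the number of colors have a small enough product.

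\begin{MainTheorem}
There exists $k_0$ such that the following holds for all $k\ge k_0$. If $\lambda(G)\le k$ and
\begin{equation}\label{product}
(d(u)-k+2)(d(v)-k+1)<k
\end{equation}
for every edge $uv$ with $k\le d(u)\le d(v)$, then $\chi(G)\le k$.
\end{MainTheorem}

In the final section we show that no further pair of degrees can be allowed in \eqref{product}. The following consequences are derived in Section \ref{bounds}. Since $\theta\le2\Delta$, the first one contains both the Molloy--Reed Theorem and Reed's theorem.

\begin{cor}\label{CorOre}
Every graph with $\theta$ sufficiently large satisfies
\[\chi\le\max\left\{\lambda,\ceil{\tfrac{\theta}{2}-\sqrt{\tfrac{\theta}{2}}}+3\right\}\qquad\text{and}\qquad \chi\le\max\left\{\omega,\floor{\tfrac{\theta}{2}}-1\right\}.\]
\end{cor}

\begin{cor}\label{CorStacho}
Every graph with $\Delta$ sufficiently large satisfies
\[\chi\le\max\left\{\omega,\Delta_2,\floor{\tfrac{2\Delta+5}{3}}\right\}\qquad\text{and}\qquad \chi\le\max\left\{\omega,\Delta_2-1,\floor{\tfrac{3\Delta+7}{4}}\right\}.\]
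In neither bound can the last term be lowered by one.
\end{cor}

Once \eqref{product} fails we can have $\chi>\lambda$. Our proof shows that the gap opens slowly: each color that is spare in the closed neighborhoods allows the product to grow by nearly $k$.

\begin{thm}\label{Spare}
For every $\eta>0$ there exist $\delta>0$ and $k_0$ such that the following holds for all integers $k\ge k_0$ and $t\ge0$. If $\Delta(G)\le(1+\delta)k$, $\lambda(G)\le k-t$ and
\[(d(u)-k)(d(v)-k)\le(1-\eta)(t+1)k\]
for every edge $uv$ with $k\le d(u)\le d(v)$, then $\chi(G)\le k$.
\end{thm}

\begin{cor}\label{CorQuadratic}
There is a constant $c$ such that every graph with $\Delta\ge3$ satisfies
\[\chi\le\lambda+c\,\frac{(\Delta+1-\chi)^2}{\Delta}.\]
\end{cor}

The error term here has the right order, but we have not found the best constant in Theorem \ref{Spare} for $t\ge1$. Also, our $k_0$ is very large, so we do not recover the small degree cases of the results quoted above.

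The proof does not use the Molloy--Reed Theorem, and so it gives a short new proof of it. We split off dense sets as Reed does in \cite{Reed98}, and we contract color classes within them as Molloy and Reed do in \cite{MR}. A random partial coloring then helps the remaining vertices, as is standard \cite{Book}. The difficulty is that a contracted vertex may have almost no colors to spare, while the colors used outside a dense set must not spoil that set. Molloy and Reed deal with this by an iterated random procedure. We instead color greedily. As soon as a color threatens to become unusable on a dense set, we use it there, and an independent transversal guarantees that these repairs never collide.

\section{Reducing the problem}
Fix $0<\gamma\le\frac1{50}$. Choose positive constants $\beta,\eps,\xi,\delta$ in this order, each sufficiently small in terms of those before it. Let $k$ be sufficiently large in terms of all of them.

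\begin{defn}
A vertex is \emph{giant} if its degree exceeds $(1+\delta)k$. A graph is \emph{tame} if all its degrees lie between $k$ and $\frac32k$ and no two giant vertices are adjacent.
\end{defn}

When a set $D$ of vertices is understood, the \emph{weight} $w(v)$ of $v\in D$ is its number of neighbors outside $D$. For $C\subseteq D$ put $w(C)=\sum_{v\in C}w(v)$.

\begin{lem}\label{Decomposition}
The vertices of a tame graph can be partitioned into sets $S,D_1,\ldots,D_n$ such that each $D_i$ has a subset $A_i$ and the following hold.
\begin{enumerate}
\item[(a)] $(1-\xi)k\le\card{A_i}\le(1+\delta)k$, $\card{D_i}\le(1+4\xi)k$ and $w(D_i)\le4\xi k^2$.
\item[(b)] Each $v\in D_i$ has at least $(1-\gamma)k$ neighbors in $A_i$, and so $w(v)\le0.52k$. Each $v\in A_i$ has $w(v)\le2\xi k$.
\item[(c)] Each vertex outside $D_i$ has at most $(1-\gamma+3\xi)k$ neighbors in $D_i$.
\item[(d)] Each non-giant vertex of $S$ has more than $\xi^3k^2$ non-adjacent pairs of neighbors.
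\end{enumerate}
\end{lem}
\begin{proof}
Call a nonempty set $A$ a \emph{core} if it has no giant vertex, $\card{A}\le(1+\delta)k$, and each of its vertices has at least $(1-\xi)k$ neighbors in $A$. A vertex of a core has at most $(\xi+\delta)k$ neighbors outside it, so at most $2\xi k^2$ edges leave a core. Take a maximal family $A_1,\ldots,A_n$ of disjoint cores. Let $D_i$ be the set of vertices with at least $(1-\gamma)k$ neighbors in $A_i$, and let $S$ consist of the remaining vertices. The $D_i$ are disjoint because $\Delta\le\frac32k$. Also $A_i\subseteq D_i$ and $\card{D_i-A_i}\le3\xi k$. This gives (a), (b) and (c).

For (d), suppose $v$ is not giant and $N(v)$ contains at most $\xi^3k^2$ non-adjacent pairs. At most $8\xi^2k$ vertices of $N(v)$ have more than $\xi k/4$ non-neighbors in $N(v)$. At most $\xi k/4+1$ of the others are giant, as giant vertices are independent. Deleting both kinds from $N(v)$ leaves a core $A$. By maximality, $A$ shares a vertex $x$ with some $A_i$. Counting the neighbors of $x$ gives $\card{A\cap A_i}\ge(1-3\xi)k$. Hence $v\in D_i$.
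\end{proof}

To color the sets $D_i$ we use Gallai's theorem \cite{Gallai} that a vertex critical graph with connected complement has at least $2\chi-1$ vertices.

\begin{lem}\label{Universal}
A vertex critical graph $F$ has at least $\frac12(5\chi(F)-3\card{F})$ universal vertices. If $F$ is not complete, then $\card{F}\ge\chi(F)+2$.
\end{lem}
\begin{proof}
Write $F$ as a join of graphs with connected complements. These factors are vertex critical. A factor other than $K_1$ has some chromatic number $r\ge3$, and so it has at least $2r-1\ge\max\{\frac53r,r+2\}$ vertices. Now sum over the factors.
\end{proof}

\begin{lem}\label{Local}
If $\ell\ge(1-\delta)k$ and $\lambda(G)\le\ell$, then each $G[D_i]$ is $\ell$-colorable.
\end{lem}
\begin{proof}
Otherwise $G[D_i]$ contains a vertex critical graph $F$ with $\chi(F)=\ell+1$. As $\card{F}\le(1+4\xi)k$, Lemma \ref{Universal} gives a universal vertex of $F$. But then $\lambda(G)>\ell$.
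\end{proof}

\begin{defn}
An \emph{$\ell$-partition} of $D_i$ is a partition into $\ell$ independent sets, called \emph{classes}, which may be empty. A class $C$ is \emph{light} if $w(C)\le\eps k$ and \emph{heavy} otherwise. It is \emph{huge} if $w(C)>(1-\gamma)k$. A $k$-partition is \emph{good} if either no class is huge, or exactly one class $C$ is huge and $w(C)+h\le k-2$, where $h$ is the number of heavy classes other than $C$.
\end{defn}

By Lemma \ref{Decomposition}(a), a partition has at most $4\xi k/\eps\le\eps^2k$ heavy classes. The next theorem reduces our problem to one about a single dense set.

\begin{thm}\label{Key}
If $G$ is tame and every $D_i$ has a good $k$-partition, then $\chi(G)\le k$.
\end{thm}

\section{Coloring the contracted graph}
In this section we prove Theorem \ref{Key}. Form $H$ from $G$ by replacing each $D_i$ with a clique $K^i$ of order $k$ having one vertex for each class. This vertex inherits the edges that leave $D_i$ from its class, and we call it light, heavy or huge if its class is. It is enough to $k$-color $H$. Note that $\Delta(H)\le2k$. In this section adjacency refers to $H$ unless we say otherwise, and a vertex of $S$ is called giant if it is giant in $G$.

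Let $L_i$ be the set of light vertices of $K^i$. For $z\notin K^i$ put $d_i(z)=\card{N(z)\cap L_i}$. Then
\begin{equation}\label{edges}
\card{L_i}\ge(1-\eps)k\qquad\text{and}\qquad\sum_{z\notin K^i}d_i(z)\le\eps k^2.
\end{equation}

\begin{defn}
For a set $Y$ disjoint from $K^i$, let $M_i(Y)$ be the set of vertices of $L_i$ with no neighbor in $Y$. We call $Y$ \emph{harmless} for $K^i$ if $\card{Y}\le2$ and $\card{M_i(Y)}\ge\gamma k/2$. Two non-huge vertices are \emph{mates} if, for some $i$, both lie outside $K^i$ and the set of the two is not harmless for $K^i$.
\end{defn}

A non-huge vertex $z\notin K^i$ has at most $(1-\gamma+3\xi)k$ neighbors in $K^i$. Thus $\card{M_i(\{z\})}\ge\frac34\gamma k$, and in particular $\{z\}$ is harmless. It also follows that if $y$ and $z$ are mates on account of $K^i$, then $d_i(y),d_i(z)>\gamma k/4$. So by \eqref{edges} a vertex has at most $\frac8\gamma\cdot\frac{4\eps k}{\gamma}\le\beta k$ mates.

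For $v\in S$, let $X_v$ be the set of non-huge neighbors of $v$. Call $v$ \emph{needy} if it is not giant and $\card{X_v}\ge k$.

\begin{lem}\label{Pairs}
If $v$ is needy, then $X_v$ contains at least $\xi^5k^2$ pairs of vertices that are neither adjacent nor mates.
\end{lem}
\begin{proof}
Call $u\in X_v$ \emph{loose} if it is non-adjacent to at least $2\beta k$ other vertices of $X_v$. If there are $\xi^4k$ loose vertices, we get at least $\xi^4\beta k^2/2$ suitable pairs. So assume there are fewer.

By Lemma \ref{Decomposition}(c), a light vertex has at most $(1-\gamma+3\xi+\eps)k$ neighbors in $X_v$. So all light vertices of $X_v$ are loose, and hence $\card{X_v\cap K^i}\le(\xi^4+\eps^2)k$ for each $i$. Now a heavy vertex of $X_v$ has at most $(1-\gamma+\xi^4+\eps^2)k$ neighbors in $X_v$, so it is loose too. Thus the set $X$ of non-loose vertices of $X_v$ lies in $S$. Since $\card{N_G(v)-X}\le2\xi^4k$, Lemma \ref{Decomposition}(d) gives at least $\xi^3k^2/2$ non-adjacent pairs in $X$.

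Each $u\in X$ has at least $(1-3\beta)k$ neighbors in $S$. If $u$ is not giant, then it has fewer than $\gamma k/4$ neighbors outside $S$ and so has no mate. If $u$ is giant, it has at most $(\frac12+3\beta)k$ neighbors outside $S$. So two mates in $X$ each have more than $0.48k$ neighbors in one set $L_i$, and either vertex determines $i$. Three pairwise mates in $X$ would therefore give three sets $M_i(\{u\})\subseteq L_i$ of size at least $0.49k$ with pairwise intersections of size less than $0.01k$. This is impossible.

Thus the pairs of mates in $X$ form a triangle-free graph on the independent set of giant vertices of $X$. By Mantel's theorem, at least a quarter of the non-adjacent pairs in $X$ are not mates.
\end{proof}

The next lemma is our only use of randomness.

\begin{lem}\label{Random}
There are a set $W$ of light vertices and a proper partial coloring $\pi$ of the non-huge vertices of $H$ such that the following hold.
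\begin{enumerate}
\item[(a)] Each giant vertex of $S$ has at most $k/2$ neighbors in $W$.
\item[(b)] If $Y$ is harmless for $K^i$, then $\card{W\cap M_i(Y)}\ge\gamma k/10$.
\item[(c)] Each closed neighborhood contains at most $\sqrt\delta k$ colored vertices.
\item[(d)] If $v$ is needy, then more than $\delta k$ colors appear at least twice on $X_v$.
\item[(e)] For each $i$ and each color $c$ there is a set $Y$, harmless for $K^i$, such that the vertices $z\notin K^i\cup Y$ of color $c$ satisfy $\sum d_i(z)\le\beta k$.
\end{enumerate}
\end{lem}
\begin{proof}
Put each light vertex in $W$ with probability $\frac14$. For each color $c\in\{1,\ldots,\lfloor\sqrt\delta k\rfloor\}$, let each non-huge vertex \emph{try} $c$ with probability $p=\frac1{100k}$. All these choices are independent. A vertex $z$ that tries $c$ \emph{keeps} it if
\begin{enumerate}
\item[(i)] no neighbor or mate of $z$ tries $c$, and
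\item[(ii)] for each $i$ with $z\notin K^i$ the following sum is at most $\beta k$ once its largest term is removed: the sum of $d_i(y)$ over all $y\notin K^i\cup\{z\}$ that try $c$ and have $d_i(y)\le d_i(z)$.
\end{enumerate}
Let $\pi$ give each vertex the least color it keeps, if there is one. By (i), $\pi$ is proper.

Property (e) always holds. If no vertex outside $K^i$ has color $c$, take $Y=\emptyset$. Otherwise let $z$ be such a vertex maximizing $d_i(z)$. Let $Y$ consist of $z$ together with the vertex whose term was removed in (ii), if that vertex has color $c$. By (i), $Y$ is harmless.

By the Chernoff bound, each instance of (a) or (b) fails with probability $e^{-\Omega(k)}$. So does the statement that at most $\sqrt\delta k$ tries are made in a given closed neighborhood, which implies (c) there.

Now let $v$ be needy. Let $u,u'\in X_v$ be neither adjacent nor mates, and condition on both trying $c$. With probability at least $1-7kp=0.93$, no other vertex of $X_v$ and no neighbor or mate of $u$ or $u'$ tries $c$. If (ii) fails for $u$ and $i$, then the sum $Z$ in (ii), taken over $y\ne u'$ with no term removed, exceeds $\beta k$. By \eqref{edges}, $Z$ has mean at most $\eps k/100$ and variance at most $d_i(u)\eps k/100$. By Chebyshev's inequality, $Z>\beta k$ has probability at most $\eps d_i(u)/(\beta^2k)$. Since $\sum_id_i(u)\le2k$, the probability that (ii) fails for $u$ or $u'$ is at most $4\eps/\beta^2<0.1$. Removing the conditioning, with probability at least $p^2/2$ both $u$ and $u'$ keep $c$ and no other vertex of $X_v$ tries it. For different pairs these events are disjoint.

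Reveal the tries one color at a time, in increasing order. Call $c$ a \emph{success} if it is kept by two vertices of $X_v$ that tried no earlier color. As long as at most $\sqrt\delta k$ vertices of $X_v$ have tried a color, at least $\xi^5k^2/2$ of the pairs from Lemma \ref{Pairs} are untouched. The next color is then a success with conditional probability at least $\xi^5/40000$. Compare with a binomial variable, and recall that $\delta$ is small in terms of $\xi$. Except with probability $e^{-\Omega(k)}$ there are more than $\delta k$ successes, and then (d) holds for $v$.

For each $i$ there are at most $k^4$ different sets $M_i(Y)$ in (b). Each event considered above is determined by the choices made within distance four of the vertex or clique concerned. So each is mutually independent of all but $k^{O(1)}$ others, and the Lov\'asz Local Lemma (see \cite{Book}) finishes the proof.
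\end{proof}

Fix such $W$ and $\pi$.

\begin{defn}
In a proper partial coloring of $H$, a color $c$ \emph{blocks} $x\in L_i$ if $x$ has a neighbor of color $c$ outside $K^i$. We call $c$ \emph{dangerous} for $K^i$ if it blocks at least $\beta k$ vertices of $L_i$. We call $c$ \emph{safe} if it appears on every $K^i$ for which it is dangerous.
\end{defn}

We use the following theorem of Haxell \cite{Haxell}. If the vertices of a graph with maximum degree at most $d$ are partitioned into sets of size at least $2d>0$, then some independent set contains one vertex from each set.

\begin{lem}\label{Repair}
Take a proper partial coloring of $H$ and a color $c$. Suppose that for every $K^i$ on which $c$ does not appear,
\begin{enumerate}
\item[(a)] at most $\beta k$ vertices of $K^i$ are colored, and
\item[(b)] $c$ blocks at most $\beta k$ vertices of $M_i(Y)$, for some $Y$ that is harmless for $K^i$.
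\end{enumerate}
Then we can make $c$ safe, keeping the coloring proper, by giving $c$ to some uncolored vertices of $W$ one at a time. Each of them lies in a clique $K^i$ for which $c$ is dangerous at the time.
\end{lem}
\begin{proof}
By Lemma \ref{Random}(b), each $K^i$ on which $c$ does not appear has at least $\gamma k/10-2\beta k\ge2\eps k$ uncolored vertices of $W$ that $c$ does not block. Each of these has at most $\eps k$ neighbors outside its own clique. Apply Haxell's theorem to the edges between different cliques. We get one such vertex $x_i$ in each of these $K^i$, with the $x_i$ pairwise non-adjacent. As long as $c$ is dangerous for some $K^i$ and does not appear on it, give $c$ to $x_i$.
\end{proof}

We call this \emph{repairing} $c$. It does not affect the safety of any other color. Suppose $c$ is safe and we give it to the vertices of a set $Y$. If $Y$ is harmless for every $K^i$ on which $c$ still does not appear, then condition (b) holds.

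\begin{proof}[Proof of Theorem \ref{Key}]
We color $H$ in the following order, skipping vertices that already have a color.
\begin{enumerate}
\item Start with $\pi$, and repair each color. Condition (b) comes from Lemma \ref{Random}(e).
\item Color the giant vertices of $S$.
\item Color the heavy vertices that are not huge.
\item Color the rest of $S$.
\item Color the huge vertices. For each of them we may uncolor one light vertex in its clique, whose color it then takes.
\item Finish the cliques $K^1,\ldots,K^n$ one at a time.
\end{enumerate}
After treating each vertex in steps (2)--(5), and each clique in step (6), we repair the colors just used. So all colors are safe whenever we begin on a new vertex or clique.

First we check condition (a) of Lemma \ref{Repair}. A clique $K^i$ has at most one huge vertex, so no vertex receives more than two colors during the whole process. By \eqref{edges}, at most $2\eps k/\beta$ colors are ever dangerous for $K^i$. No color ever disappears from $K^i$, so repairs color at most $2\eps k/\beta$ of its vertices. Hence, until its turn in step (6), $K^i$ has at most $(\sqrt\delta+\eps^2+2\eps/\beta)k\le\beta k$ colored vertices. After its turn every color appears on it. So (a) always holds.

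\smallskip
\emph{Steps (2)--(4).} A single non-huge vertex $z$ is harmless for every clique not containing it. So we only need a color missing from $N(z)$. In step (2), each colored neighbor of $z$ lies in $W$ or was colored by $\pi$, so there are at most $k/2+\sqrt\delta k$ of them. In step (3), $z$ has at most $(1-\gamma)k+\beta k$ colored neighbors. In step (4), all colored neighbors of $z$ lie in $X_z$, and $\card{X_z}\le(1+\delta)k$. Either $\card{X_z}<k$ or Lemma \ref{Random}(d) applies. In each case fewer than $k$ colors appear on $N(z)$.

\smallskip
\emph{Step (5).} Let $z\in K^j$ be huge. Let $F$ consist of the neighbors of $z$ outside $K^j$ and the heavy vertices of $K^j-z$. Since the partition of $D_j$ is good, $\card{F}\le k-2$. We can give $z$ any color $c$ that does not appear on $F$, after uncoloring the light vertex of $K^j$ with color $c$ if there is one. If $\{z\}$ is harmless for every $K^i$ with $i\ne j$, then any such color will do.

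Otherwise $z$ has more than $(1-\gamma)k$ neighbors in some $K^i$ with $i\ne j$, and so $\card{F-K^i}<\gamma k$. Let $U$ be the set of non-huge vertices of $K^i$ that are not adjacent to $z$. Then
\[\card{U}\ge k-1-\card{F\cap K^i}>\card{F-K^i}.\]
If all of $U$ is colored, then one of its colors is missing from $F-K^i$. It is missing from $F\cap K^i$ as well, and we give it to $z$. If some $x\in U$ is uncolored, then $x$ is light, by step (3). At most $(\gamma+\beta+\eps)k$ colors appear on $F\cup N(x)$, and we give some other color to both $z$ and $x$. Either way, the color used now appears on $K^i$ and $K^j$. The one or two newly colored vertices have at most $(\gamma+\eps)k$ neighbors in any other clique, so they form a harmless set for it and we can repair.

\smallskip
\emph{Step (6).} At its turn, $K^i$ has some number $m\ge(1-\beta)k$ of uncolored vertices, all light, and $m$ colors are missing from it. Each of these vertices is blocked by at most $\eps k$ colors. Each of these colors is safe, so it blocks fewer than $\beta k$ of the vertices. Both numbers are less than $m/2$. So by Hall's theorem we can match the vertices to the colors with no vertex blocked by its color. Each color goes to a single light vertex, so each can then be repaired.

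At the end we have a proper $k$-coloring of $H$.
\end{proof}

\section{Proving the bounds}\label{bounds}
It remains to find good partitions. Let $G$ be tame, fix $i$, and write $D=D_i$ and $A=A_i$. Let $(1-\delta)k\le\ell\le k$.

\begin{defn}
An $\ell$-partition of $D$ is \emph{balanced} if it minimizes $\sum_Cw(C)^2$ and, subject to that, has as few empty classes as possible. A class $C$ is \emph{wide} if $w(C)\ge0.7k$. A vertex $v$ is \emph{active} if $w(v)>0$.
\end{defn}

\begin{lem}\label{Balanced}
Suppose a balanced $\ell$-partition of $D$ has a huge class. Let $Q$ be the set of $x\in A$ such that $\{x\}$ is a class.
\begin{enumerate}
\item[(a)] No class is empty, and $\card{Q}\ge(1-10\xi)k$.
\item[(b)] An active vertex $v$ of a class $C$ has a neighbor in every class of weight less than $w(C)-w(v)$. In particular, the active vertices of wide classes are joined to $Q$.
\item[(c)] Each $x\in Q$ has a neighbor in every other class. In particular, $Q$ is a clique and
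\begin{equation}\label{surplus}
d(x)-\ell+1=w(x)+\sum_{C'\ne\{x\}}\left(\card{N(x)\cap C'}-1\right),
\end{equation}
where the sum is over classes and all its terms are nonnegative.
\end{enumerate}
\end{lem}
\begin{proof}
A huge class has at least two vertices, since each vertex has weight at most $0.52k$. If some class were empty we could move one of them there, contrary to balance. Hence at most $2(\card{D}-\ell)\le9\xi k$ vertices lie in classes of size two or more, and (a) follows.

Moving $v$ from $C$ to $C'$ changes the sum of squares by $2w(v)(w(C')+w(v)-w(C))$. This proves (b).

For (c), let $C$ be a class of largest weight, and suppose $x\in Q$ has no neighbor in another class $C'$. By (b), $C'\ne C$. Moving $x$ to $C'$ raises the sum of squares by $2w(x)w(C')\le4\xi k\,w(C)$ and empties a class. Every vertex has weight less than $0.54\,w(C)$, so we can now split $C$ into two classes of weight at least $w(C)/5$ each. This lowers the sum by at least $\frac8{25}w(C)^2$, a contradiction.
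\end{proof}

\begin{proof}[Proof of Main Theorem]
Take $\gamma=\frac1{50}$. The hypotheses pass to subgraphs, so we may let $G$ be a counterexample all of whose proper subgraphs are $k$-colorable. Then all degrees are at least $k$. Interchanging $u$ and $v$ does not increase the left side of \eqref{product}, so \eqref{product} holds for both orders of each edge. In particular, $G$ is tame. By Lemma \ref{Local} and Theorem \ref{Key}, it is enough to show that a balanced $k$-partition of $D$ is good.

Let $C$ be a class of largest weight. We may assume that $C$ is huge, that is, $w(C)>0.98k$. Let $j\ge2$ be the number of active vertices in $C$, and let $Q$ be as in Lemma \ref{Balanced}. Choose $x_1\in Q$ of largest degree and put
\[m=d(x_1)-k+2,\qquad q=\floor{\frac{k-1}{m}},\qquad r=m-j.\]
By \eqref{surplus}, $r\ge0$. By \eqref{product}, each neighbor $v$ of $x_1$ has $d(v)\le k-1+q$. Hence
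\begin{equation}\label{joined}
w(v)\le q+10\xi k\qquad\text{if $v\in D-Q$ is joined to $Q$.}
\end{equation}
By Lemma \ref{Decomposition}, any two vertices of $D$ have at least $\card{Q}/2$ common neighbors in $Q$. So averaging \eqref{surplus} over $Q$ shows that
\begin{equation}\label{few}
\text{at most $2r$ classes other than $C$ have more than one vertex.}
\end{equation}

First suppose $r=0$. Then $D-C$ has exactly $k-1$ vertices. By \eqref{surplus}, the vertices of $Q$ have weight zero and have no inactive neighbor in $C$, so $\card{C}=j$. Color $G-D$ with $k$ colors. Each vertex of $D$ has at least $0.48k$ colors available. It is enough to give one color to $j$ independent vertices of $D$. Indeed, the other $k-1$ vertices can then be given the other $k-1$ colors, first the at most $14\xi k$ vertices outside $Q$ and then those in $Q$.

If $w(C)<k$, then $C$ is such a set. So assume $w(C)\ge k$. As $jq<k$, some $v\in C$ has $w(v)>q$, and hence is not adjacent to some $y\in D-C$. Lemma \ref{Balanced}(b) gives $w(y)\ge w(C)-w(v)$, so $w(v)$ and $w(y)$ are both at least $0.48k$. By \eqref{joined}, this forces $j=m=2$. Thus $C=\{v,v'\}$, where also $w(v')\ge0.48k$. The vertices $v,v',y$ are giant and so pairwise non-adjacent. Since $3\cdot0.48>1$, two of them have a common available color. Hence $G$ is $k$-colorable, a contradiction.

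Thus $r\ge1$ and $m\ge3$. By \eqref{joined}, the active vertices of wide classes have weight at most $0.34k$. So $j\ge3$ and $m\ge4$, and now \eqref{joined} shows that they have weight at most $0.26k$. Hence each wide class has at least three active vertices. Let $a$ be the number of wide classes other than $C$. By \eqref{surplus}, $d(x)-k+2\ge j+2a$ for all $x\in Q$. Applying this to $x_1$ and to a neighbor of $x_1$ in $Q$ gives
\[2a\le r\qquad\text{and}\qquad j+2a\le q+1.\]
In particular, $a\le q/2$ and $ja\le qa$.

By Lemma \ref{Balanced}(b), an active vertex of a huge class has a neighbor in each of the $k-1-a$ classes that are not wide. So its weight is at most $q+a\le\frac32q$. Therefore
\begin{equation}\label{slack}
w(C)\le j(q+a)\le(j+a)q\le k-1-\tfrac12rq.
\end{equation}
Also, every huge class has more than $0.98k/(\frac32q)>0.65m$ active vertices. If there were two huge classes, \eqref{surplus} would give $m>1.3m-1$, which is false for $m\ge4$. So $C$ is the only one. Moreover $0.98k<\frac32qj\le\frac32q(q+1)$, so $q\ge\sqrt k/2$.

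Let $h$ be the number of heavy classes other than $C$. If $q\ge\eps k/2$, then $h\le\eps^2k\le q/4$. If $q<\eps k/2$, then every class of size one is light by Lemma \ref{Balanced}(c) and \eqref{joined}, and so $h\le2r$ by \eqref{few}. In both cases $h\le rq/4$. Now \eqref{slack} gives $w(C)+h\le k-2$, so the partition is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Spare}]
We may assume $\eta\le\frac12$. Take $\gamma=\min\{\frac1{50},\frac\eta4\}$. If $t>\delta k$, then the hypotheses also hold with $t=\floor{\delta k}$, so assume $t\le\delta k$. A minimal counterexample $G$ has all degrees at least $k$, so it is tame. By Theorem \ref{Key}, it is enough to partition $D$ into at most $k$ independent sets, none of them huge.

Put $\ell=k-t$, and use Lemma \ref{Local} to take a balanced $\ell$-partition of $D$. We may assume it has a huge class. Let $b$ be the number of wide classes and let $B$ be the set of their active vertices. Each $v\in B$ is joined to $Q$, so $w(v)\le11\xi k$. Hence $b\le16\xi\card{B}$.

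Choose $x\in Q$ of least degree, and a neighbor $y$ of $x$ of largest degree. Put $\sigma=d(x)-\ell+1$ and $\rho=d(y)-\ell+1$. Since $Q$ is a clique, $\sigma\le\rho$. The hypothesis on the edge $xy$ gives
\[\sigma\rho\le(d(x)-k)(d(y)-k)+4\delta k(t+1)\le(1-\eta+4\delta)(t+1)k.\]
By \eqref{surplus}, $\card{B}-b\le\sigma$. Thus $\card{B}\le(1+20\xi)\sigma$ and $b\le20\xi\rho$. An active vertex of a huge class is adjacent to $x$ and has a neighbor in each of the $\ell-b$ classes that are not wide, so its weight is at most $\rho+b$. The huge classes therefore have total weight at most
\[(1+20\xi)^2\sigma\rho<(1-\tfrac\eta2)(t+1)k.\]
As long as some class is huge, split off from it a maximal subset that is not huge. Each such subset has weight at least $(1-\gamma-11\xi)k\ge(1-\frac\eta2)k$. So we create at most $t$ new classes.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{CorOre} and \ref{CorStacho}]
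In each case let $k$ be the right side of the bound. We first check \eqref{product}. For Corollary \ref{CorOre} we have $k\ge\frac\theta2-\sqrt{\theta/2}+3$. The two factors in \eqref{product} then have sum at most $2\sqrt{\theta/2}-3$, so their product is less than $k$. For Corollary \ref{CorStacho}, the left side of \eqref{product} is at most $2(\Delta-k+1)$ in the first bound and $3(\Delta-k+1)$ in the second. The last term in each maximum makes this less than $k$. The bound involving $\lambda$ now follows from the Main Theorem.

In the other three bounds we have $\omega\le k$ and $\Delta_2\le k+1$. Suppose there is a vertex critical subgraph $F$ with $\chi(F)=k+1$. By the Main Theorem $\lambda(F)>k$, so $F$ has a universal vertex. By \eqref{product}, $\card{F}\le\frac32k+1$. So Lemma \ref{Universal} gives two universal vertices, and hence $\card{F}-1=\Delta_2(F)\le k+1$. By Lemma \ref{Universal} again, $F$ is complete, a contradiction. Sharpness is shown in the next section.
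\end{proof}

\begin{proof}[Proof of Corollary \ref{CorQuadratic}]
We may assume $\chi>\lambda$. Put $k=\chi-1$ and $s=\Delta-k$. By Brooks' Theorem, $s\ge1$. Take $\delta$ and $k_0$ from Theorem \ref{Spare} with $\eta=\frac12$. If $k<k_0$ or $s>\delta k$, then $\chi\le cs^2/\Delta$ for a suitable constant $c$. Otherwise Theorem \ref{Spare} with $t=k-\lambda$ gives $s^2>\frac12(\chi-\lambda)k\ge\frac14(\chi-\lambda)\Delta$.
\end{proof}

\section{Two constructions}
Let $0\le s\le p\le k-2$ satisfy $(s+2)(p+1)\ge k$. Join a $K_{k-1}$ to an independent set $T$ of $s+2$ vertices. Add a disjoint $K_k$ and give each of its vertices one neighbor in $T$, so that the largest number of times a vertex of $T$ is used is $p+1$. For $s=0$ and the least $p$ this is the graph $F_{k+1}$ of \cite{Improvement}, and the same gadget underlies the examples in \cite{EHK,MR}.

In a $k$-coloring all of $T$ would get one color, leaving too few colors for the $K_k$. So $\chi=k+1$, while $\omega=\lambda=k$. Each edge has an end of degree at most $k+s$, and $\Delta=k+p$. Hence the Main Theorem fails as soon as we allow the edges with $d(u)\le k+s$ and $d(v)\le k+p$. Taking $s=0$ and $s=1$ shows that the bounds in Corollary \ref{CorStacho} are sharp.

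For Theorem \ref{Spare}, let $1\le t\le k/100$ and put $j=\lceil\sqrt{k/t}\,\rceil$. A \emph{gadget} is the join of $K_{k-3t}$ with a complete multipartite graph having $2t$ parts of size $j$. In a $k$-coloring of a gadget, the parts use disjoint sets of colors and at most $3t$ colors in all. So at least $t$ parts are monochromatic. Take $2t+1$ gadgets and $2t$ cliques $T_1,\ldots,T_{2t}$ of order $k-t$. For each $i$, add one edge between the $i$-th parts of every two gadgets. Also give each vertex of $T_i$ one neighbor in the $i$-th part of every gadget, spreading these edges evenly over the part.

In a $k$-coloring of this graph there would be an $i$ for which $t+1$ of the $i$-th parts are monochromatic. Their colors would be distinct and missing from $T_i$, which is impossible. So $\chi>k$. A vertex in a part has at most $\ceil{k/j}+2t$ neighbors outside its gadget, and none of these is adjacent to any of its neighbors inside the gadget. From this we get $\lambda=k-t$ and
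\[\Delta\le k+2tj+\ceil{k/j}\le k+4\sqrt{tk}.\]
Thus the factor $1-\eta$ in Theorem \ref{Spare} cannot be replaced by $16$, and the error term in Corollary \ref{CorQuadratic} is best possible up to a constant factor.

\begin{thebibliography}{99}
\bibitem{BK}
O.V. Borodin and A.V. Kostochka.
\newblock On an upper bound of a graph's chromatic number, depending on the graph's degree and density.
\newblock {\em J. Combin. Theory Ser. B,} \textbf{23}, 1977, 247--250.

\bibitem{Brooks}
R.L. Brooks.
\newblock On colouring the nodes of a network.
\newblock {\em Math. Proc. Cambridge Philos. Soc.,} \textbf{37}, 1941, 194--197.

\bibitem{EHK}
T. Emden-Weinert, S. Hougardy and B. Kreuter.
\newblock Uniquely colourable graphs and the hardness of colouring graphs of large girth.
\newblock {\em Combin. Probab. Comput.,} \textbf{7}, 1998, 375--386.

\bibitem{FMR}
B. Farzad, M. Molloy and B. Reed.
\newblock $(\Delta-k)$-critical graphs.
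\newblock {\em J. Combin. Theory Ser. B,} \textbf{93}, 2005, 173--185.

\bibitem{Gallai}
T. Gallai.
\newblock Kritische Graphen II.
\newblock {\em Publ. Math. Inst. Hungar. Acad. Sci.,} \textbf{8}, 1963, 373--395.

\bibitem{Haxell}
P.E. Haxell.
\newblock A note on vertex list colouring.
\newblock {\em Combin. Probab. Comput.,} \textbf{10}, 2001, 345--347.

\bibitem{KK}
H.A. Kierstead and A.V. Kostochka.
\newblock Ore-type versions of Brooks' theorem.
\newblock {\em J. Combin. Theory Ser. B,} \textbf{99}, 2009, 298--305.

\bibitem{Book}
M. Molloy and B. Reed.
\newblock {\em Graph Colouring and the Probabilistic Method.}
\newblock Springer, 2002.

\bibitem{MR}
M. Molloy and B. Reed.
\newblock Colouring graphs when the number of colours is almost the maximum degree.
\newblock {\em J. Combin. Theory Ser. B,} \textbf{109}, 2014, 134--195.

\bibitem{RV}
B. Rabern and C. Vlessis.
\newblock A partition proof of the Borodin--Kostochka conjecture.
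\newblock arXiv:2612.39535, 2026.

\bibitem{Improvement}
L. Rabern.
\newblock An improvement on Brooks' Theorem.
\newblock arXiv:1102.1021, 2011.

\bibitem{DeltaCritical}
L. Rabern.
\newblock $\Delta$-critical graphs with small high vertex cliques.
\newblock {\em J. Combin. Theory Ser. B,} \textbf{102}, 2012, 126--130.

\bibitem{Partitioning}
L. Rabern.
\newblock Partitioning and coloring with degree constraints.
\newblock arXiv:1202.5855, 2012.

\bibitem{Reed98}
B. Reed.
\newblock $\omega$, $\Delta$, and $\chi$.
\newblock {\em J. Graph Theory,} \textbf{27}, 1998, 177--212.

\bibitem{Reed99}
B. Reed.
\newblock A strengthening of Brooks' theorem.
\newblock {\em J. Combin. Theory Ser. B,} \textbf{76}, 1999, 136--149.

\bibitem{Stacho}
L. Stacho.
\newblock New upper bounds for the chromatic number of a graph.
\newblock {\em J. Graph Theory,} \textbf{36}, 2001, 117--120.

\bibitem{Wang}
H. Wang.
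\newblock A proof of the Borodin--Kostochka conjecture.
\newblock arXiv:2612.33470, 2026.
\end{thebibliography}
\end{document}
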